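\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmCone}{Theorem C1}
\newtheorem*{thmCtwo}{Theorem C2}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\title{Sharp local forms of the Coven--Meyerowitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite sets which tile the integers are characterized by the conditions (T1) and (T2) of Coven and Meyerowitz. We determine how much of a tiling is needed to force these conditions on a set of large diameter $D$. Both hold once disjoint translates of the set cover more than $D^2/4$ consecutive integers, and this is exactly best possible when $4$ divides $D$. Condition (T2) already holds at length $(1/8+\eps)D^2$, and $1/8$ is best possible. Beyond the latter length, every tiling over an interval extends to the integers unless the set is $\{0,a,b,a+b\}$. For sets whose size tends to infinity, length $o(D^2)$ is enough.
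\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $A$ is a finite set of integers with $\min A=0$ and $\max A=D\ge1$. We say that $A$ \emph{tiles over} a set $I\subseteq\Z$, with translation set $C$, if each member of $I$ has exactly one representation as a member of $A$ plus a member of $C$. Gaps and overlaps outside $I$ are allowed. When $I=\Z$, we say that $A$ \emph{tiles the integers}. The \emph{length} of an interval is the number of integers in it. A tiling over an interval $I$ \emph{extends} if the translation set of some tiling of the integers agrees with $C$ on $[\min I-D,\max I]$.

Put $A(x)=\sum_{a\in A}x^a$, and let $S_A$ consist of those prime powers $s$ for which $A(x)$ is a multiple of the cyclotomic polynomial $\Phi_s(x)$. E.~Coven and A.~Meyerowitz \cite{CM} introduced two conditions.
\begin{itemize}
\item[(T1)] $A(1)=\prod_{s\in S_A}\Phi_s(1)$.
\item[(T2)] $\Phi_{s_1\cdots s_m}(x)$ divides $A(x)$ whenever $s_1,\dots,s_m\in S_A$ are powers of distinct primes.
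\end{itemize}
They proved that (T1) and (T2) together imply that $A$ tiles the integers, that tiling the integers implies (T1), and that it implies (T2) when the size $\#A$ has at most two prime factors. D.~Newman \cite{New} had treated prime power size. I.~\L aba and I.~Londner \cite{LL1,LL2} proved (T2) for tilings of period $(pqr)^2$. Recently J.~Prajapati \cite[Theorem~1]{Pra} proved that every finite set which tiles the integers satisfies (T2). An independent proof is reported in \cite{Hu}.

The hypothesis on the size is therefore gone. We weaken the remaining hypothesis, that the tiling covers all of the integers, and we find how far it can be weakened.

\begin{thmA}
Let $\eps>0$ and $D\ge D_0(\eps)$. If $A$ tiles over an interval of length at least $(\frac18+\eps)D^2$, then $A(x)$ satisfies \textup{(T2)}. This is false for $\eps=0$, even among sets which satisfy \textup{(T1)}.
\end{thmA}

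\begin{thmB}
There is an absolute constant $D_0$ such that the following are equivalent whenever $D\ge D_0$.
\begin{enumerate}
\item $A(x)$ satisfies \textup{(T1)} and \textup{(T2)}.
\item $A$ tiles the integers.
\item $A$ tiles over an interval of length at least $D^2/4+D-1$.
\item Some pairwise disjoint translates of $A$ cover more than $D^2/4$ consecutive integers.
\end{enumerate}
When $4$ divides $D$, neither of the lengths in \textup{(3)} and \textup{(4)} can be lowered by one.
\end{thmB}

Both results come from a description of the sets which have long tilings that do not extend.

\begin{thmCone}
For every $c>0$ there is $n_0(c)$ such that, if $\#A\ge n_0(c)$, then every tiling by $A$ over an interval of length at least $cD^2$ extends.
\end{thmCone}

\begin{thmCtwo}
Let $\eps>0$ and $D\ge D_0(\eps)$. If some tiling by $A$ over an interval of length at least $(\frac18+\eps)D^2$ does not extend, then $A=\{0,a,b,a+b\}$ for some $0<a<b$.
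\end{thmCtwo}

Newman's pigeonhole proof of periodicity \cite{New} shows that a length exponential in $D$ forces a tiling of the integers. In the other direction, B.~Ba\v si\'c \cite{Bas}, in his work on Heesch numbers, used sets $\{0,a,b,a+b\}$ which do not tile the integers, although disjoint translates of them cover $D^2/4-O(D)$ consecutive integers. Dense packings of these sets go back to D.~Liu and X.~Zhu \cite{LZ}. Theorem~C2 shows that, asymptotically, no other set does more than half as well.

We use \cite{Pra} only to pass from a tiling of the integers to (T2). Theorems C1 and C2, and the equivalence of (2), (3) and (4), are independent of it. We do not compute $D_0$ or $n_0$.

Section 2 deduces Theorems A and B from Theorem C2 and gives the examples. Theorem C1 is proved in Section~3, by counting roots of unity on a plane curve. Theorem C2 is proved in Section~4.

\section{Preliminaries}

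We write $n=\#A$ and $d=D+1$. For $m\ne0$, $\mu_m$ is the group of solutions of $\zeta^m=1$. The shift $\tau$ acts on sequences $g\colon\Z\to\CC$ by $(\tau g)(t)=g(t+1)$.

Suppose that $g$ is killed by a nonzero polynomial in $\tau$. The least degree of such a polynomial is the \emph{order} of $g$. There is a unique expansion $g(t)=\sum_\theta p_\theta(t)\theta^t$ with nonzero polynomials $p_\theta$. We call the numbers $\theta\ne0$ the \emph{frequencies} of $g$. The order is $\sum(1+\deg p_\theta)$, and a nonzero sequence of order $N$ cannot have $N$ consecutive zeros. The series
\[
\hat g(z)=\sum_{t\ge1}g(t)z^{-t}
\]
is a rational function. It has a pole of order $1+\deg p_\theta$ at each frequency $\theta$ and no other poles, and its expansion at $z=0$ is $-\sum_{t\le0}g(t)z^{-t}$.

\begin{lemma}\label{det}
Let $X$ be an invertible operator on an $N$-dimensional space, with characteristic polynomial $\chi$. Given vectors $v_1,\dots,v_k$ and linear forms $\ell_1,\dots,\ell_k$, put $g_{ij}(t)=\ell_i(X^tv_j)$. Then $\chi\det(\hat g_{ij})$ is a polynomial of degree less than $N$. It is zero if every $g_{ij}$ vanishes on $[1,U]$ and $kU\ge N$.
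\end{lemma}

\begin{proof}
We have $\hat g_{ij}(z)=\ell_i((z-X)^{-1}Xv_j)$. So, up to sign, $\chi\det(\hat g_{ij})$ is the determinant of $z-X$ bordered by the columns $Xv_j$, the rows $\ell_i$ and a zero block. This is a polynomial. The other claims follow by letting $z\to\infty$.
\end{proof}

A \emph{defect of length $T$} for $A$ is a sequence $f\colon\Z\to\Z$ such that
\[
A(\tau)f=1,\qquad f(t)\in\{0,1\}\ \text{ for }1\le t\le T,\qquad f(0)<0.
\]
It is also a defect of every smaller length.

\begin{lemma}\label{defect}
If a tiling by $A$ over an interval $I$ of length $\ell$ does not extend, then $A$ has a defect of length $\ell+D$.
\end{lemma}

\begin{proof}
On $J=[-\max I,D-\min I]$, which has length $\ell+D$, let $f$ be the indicator function of $-C$. Then $\sum_{a\in A}f(t+a)=1$ for $-t\in I$. Since $0,D\in A$, this recurrence continues $f$ uniquely to an integer sequence on $\Z$.

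Suppose that $f$ took only the values $0$ and $1$ on a half-line. Then two blocks of $D$ consecutive values would agree, $f$ would be periodic, and the tiling would extend. So there are nearest points $t_0$ to the left of $J$ and $t_1$ to the right of $J$ at which $f\notin\{0,1\}$. The recurrence gives $f(t_0),f(t_1)\le1$, so both values are negative. Now move $t_0$ to the origin.
\end{proof}

Given a defect $f$, let $\Lambda$ be its set of frequencies. Write $f=\sum_{\xi\in\Lambda}f_\xi$, where $f_\xi$ has the single frequency $\xi$ and order $e_\xi$. The translates of $f$ span a space $V=\bigoplus V_\xi$, where $V_\xi$ consists of the sequences $p(t)\xi^t$ with $\deg p<e_\xi$. Since $A(\tau)(f-1/n)=0$, we have $e_1=1$, and every other $\xi\in\Lambda$ is a root of $A(x)$ of multiplicity at least $e_\xi$. Thus $\dim V=\sum e_\xi\le d$. As $f$ is rational, $\Lambda$ is stable under Galois conjugation.

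Part (1) of the next lemma is a local form of R.~Tijdeman's dilation theorem \cite{Tij}. Its proof adapts that of \cite[Lemma~3.1]{CM}.

\begin{lemma}\label{dilate}
Let $f$ be a defect of length $T$ for $A$.
\begin{enumerate}
\item If $r\ge1$ is prime to $n$ and $(r+2)D\le T$, then $A(\tau^r)f=1$. Consequently every $\xi\ne1$ in $\Lambda$ is a root of $A(x^r)$, and for distinct $a,b\in A$,
\[
f(t+ra)f(t+rb)=0\qquad(1\le t\le T-rD).
\]
\item If $T\ge cD^2$ and $D$ is large in terms of $c>0$, then $\Lambda$ consists of roots of unity, and $f$ is also a defect of length $T$ for $D-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $r$. Let $r=pr'$ with $p$ prime, and let $g=A(\tau^r)f$. Then
\[
g\equiv A(\tau^{r'})^pf=n^{p-1}\equiv1\pmod p,
\]
so $g\ge1$ on $[1,T-rD]\supseteq[1,2D]$. Since $A(\tau)g=n$, this forces $g=1$ on $[1,D]$. But $g-1$ has order at most $D$, so it is zero.

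(2) E.~Dobrowolski \cite{Dob} proved that a nonzero algebraic integer of degree at most $D$, other than a root of unity, has logarithmic Mahler measure $\gg(\log\log D/\log D)^3$ for large $D$. So if some member of $\Lambda$ is not a root of unity, then $\log|\xi|\gg D^{-3/2}$ for some $\xi\in\Lambda$. Let $r$ run over the primes up to $cD-2$ which do not divide $n$. The numbers $\xi^r$ are distinct roots of $A(x)$, so Jensen's formula gives $\sum r\log|\xi|\le\log n$. This is impossible, since $\sum r\gg_c D^2/\log D$ and $n\le d$.

Finally, a root of unity has the same multiplicity in $A(x)$ as in $x^DA(1/x)$. So the latter polynomial also kills $f-1/n$.
\end{proof}

A \emph{torsion point} is a pair of roots of unity. A \emph{torsion binomial} is a monomial times $Y^\beta-\zeta X^\alpha$, where $\zeta$ is a root of unity and $(\alpha,\beta)\in\Z^2\setminus\{0\}$. We need the following theorem of F.~Beukers and C.~Smyth.

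\begin{lemma}[\cite{BS}]\label{BS}
An irreducible $F\in\CC[X,Y]$ which is not a torsion binomial vanishes at no more than $22v$ torsion points, where $v$ is the area of its Newton polygon. \qed
\end{lemma}

\section{Tiling results}

We first treat the sets singled out by Theorem C2.

\begin{lemma}\label{four}
Let $A=\{0,a,b,a+b\}$ with $0<a<b$, and suppose that a tiling over an interval of length $\ell$ does not extend. Then $\ell\le ab+a+b-1$. If the translates are pairwise disjoint, then $\ell\le(a+1)(b-1)$.
\end{lemma}

\begin{proof}
Suppose that $f$ is a defect of length $ab+2a+2b$. The sequence $g=f-\tau^{2b}f$ satisfies $\tau^ag=-g$ and $g(0)\ne0$. Hence $g(ab)\ne0$, that is, $f(ab+2b)\ne f(ab)$. In the same way $f(ab+2a)\ne f(ab)$. Since $g$ has period $2a$,
\[
f(ab+2a+2b)=f(ab+2a)+f(ab+2b)-f(ab)\in\{2,-1\},
\]
a contradiction. The first bound now follows from Lemma~\ref{defect}.

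For the second, take $f,J,t_0,t_1$ as in the proof of that lemma. We have just shown that $t_1-t_0\le ab+2a+2b$. As $f(t_0)<0$, two of $f(t_0+a)$, $f(t_0+b)$, $f(t_0+a+b)$ equal $1$. If $t_0+a$ were in $J$, all three arguments would be in $J$, and two translates would overlap. So $t_0+a<\min J$, and likewise $t_1-a>\max J$. Therefore
\[
\ell+a+b\le t_1-t_0-2a-1\le ab+2b-1.\qedhere
\]
\end{proof}

All of our examples come from one construction. For $i=j=2$, compare \cite{LZ,NS,Bas}.

\begin{lemma}\label{examples}
Fix a sign $\pm$. Let $a\ge1$ and $b\ge2$ be relatively prime, let $i\ge2$ divide $b\pm1$, and let $j\ge2$ divide $a+1$. Suppose that $A=\{ax+by:0\le x<i,\ 0\le y<j\}$ has $ij$ elements. Then $A$ tiles over an interval of length $ab\pm a+b-1$. For the lower sign, the translates can be taken pairwise disjoint.
\end{lemma}

\begin{proof}
Put $M=ab\pm a+b$, which is prime to $a$. Let $0\le x<b\pm1$ and $0\le y\le a$. We have
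\[
ax+by\equiv a\bigl(x-(b\pm1)y\bigr)\pmod M,
\]
and $x-(b\pm1)y$ runs once through $M\pm1$ consecutive integers. So all residue classes but one are hit exactly once. The remaining class is hit twice for the upper sign and is missed for the lower sign. Cut the rectangle of pairs $(x,y)$ into $i\times j$ blocks, and repeat the resulting translates of $A$ with period $M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If the tiling extends, then (T2) holds by \cite{Pra}. Otherwise $\#A=4$ by Theorem~C2. Then $S_A$ contains only powers of $2$, because $\Phi_s(1)$ divides $A(1)$ for $s\in S_A$, and (T2) is automatic.

For the last statement, let $b\equiv5\pmod6$, $a=2b+1$, and
\[
A(x)=(1+x^a)(1+x^b+x^{2b}).
\]
Both $a$ and $b$ are prime to $6$, so $S_A=\{2,3\}$ and $\Phi_6(x)$ does not divide $A(x)$. Thus (T1) holds and (T2) fails. Here $D=4b+1$, and by Lemma~\ref{examples}, $A$ tiles over an interval of length $2b^2+4b>D^2/8$.
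\end{proof}

\begin{proof}[Proof of Theorem B]
Statements (1) and (2) are equivalent by \cite{CM,Pra}, and (2) implies (3) and (4). Suppose that (3) or (4) holds and (2) fails. By Theorem~C2 with $\eps=1/8$, we have $A=\{0,a,b,a+b\}$ with $a<b$ and $a+b=D$. This contradicts Lemma~\ref{four}, because
\[
ab+a+b-1<D^2/4+D-1\quad\text{and}\quad(a+1)(b-1)\le D^2/4.
\]

If $4$ divides $D$, take $a=D/2-1$ and $b=D/2+1$. These are odd, so $A=\{0,a,b,a+b\}$ has $S_A=\{2\}$ and fails (T1). The two signs in Lemma~\ref{examples} give the lengths $D^2/4+D-2$ and $D^2/4$.
\end{proof}

\begin{remarks}
Some lower bound on $D$ is needed in Theorem~B. The set $\{0,1,3\}$ does not tile the integers, but it tiles over $[1,6]$ with $C=\{-1,0,4,6\}$.

For relatively prime odd $a<b$, Lemmas \ref{four} and \ref{examples} show that the least density of the integers left uncovered by a packing with translates of $\{0,a,b,a+b\}$ is $1/((a+1)(b-1)+1)$. This is the value conjectured in \cite[Conjecture~4.1]{LZ}, which is listed as open in \cite{NS}.

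In Theorem C1, $n_0(c)$ must grow at least like $1/c$. To see this, replace the last set $A$ above by $kA+\{0,1,\dots,k-1\}$. The polynomial of the new set has a repeated factor $\Phi_s(x)$ with $s$ a power of $2$, so (T1) fails. For fixed $k$, the new set has size $n=4k$ and tiles over an interval of length $(1-o(1))D^2/n$, where $D$ is its own diameter. We do not know whether length $(1+o(1))D^2/n$ suffices for every fixed size $n$.
\end{remarks}

\section{Binomial relations and sets of large size}

In this section $0<c\le1$ is fixed, $D$ is large in terms of $c$, and $f$ is a defect of length $T=\lceil cD^2\rceil$ for $A$. Implied constants depend only on $c$. Put $k_0=\lceil8/c\rceil$, so that $k_0\ge2d^2/T$. Fix a positive multiple $K$ of $k_0!$ such that $\zeta^{K/k_0!}=1$ for every root of unity $\zeta$ of degree at most $k_0$.

For distinct $a,b\in A$ and integers $1\le r_0\le q$, define
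\begin{equation}\label{G}
G(t,s)=f(t+ra)f(t+rb),\qquad r=r_0+qs,\quad(t,s)\in\Z^2.
\end{equation}
Let $X$ and $Y$ be the shifts in $t$ and $s$. A \emph{row} of a function on $\Z^2$ is the sequence obtained by fixing $s$. Put $S=\lfloor T/(8qD)\rfloor$, and call $s$ \emph{good} if $0\le s<S$ and $r_0+qs$ is prime to $n$. By Lemma~\ref{dilate}, the good rows of $G$ vanish on $[1,7T/8]$.

We turn this local information into an identity on all of $\Z^2$. Annihilation by products of binomials is familiar from the work of J.~Kari and M.~Szabados \cite{KS}. Here we need strong bounds for the number of binomials and for their degrees.

\begin{lemma}\label{binomial}
There is $\delta=\delta(c)>0$ with the following property. Suppose that $S\ge1/\delta$ and that all but at most $\delta S$ of the integers in $[0,S)$ are good. Then
\begin{equation}\label{rel}
\Psi(X)\prod_{i=1}^{\nu}\bigl(Y^K-X^{\alpha_i}\bigr)\,G=0
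\end{equation}
for a polynomial $\Psi$ with $\Psi(0)=1$ and integers $\alpha_1,\dots,\alpha_\nu$, $0\le\nu\le k_0$, which satisfy the following.
\begin{enumerate}
\item $\deg\Psi+\sum|\alpha_i|\le T/8$.
\item Every $\alpha_i$ is $O(qD)$.
\item If $m$ is $Kqa-\alpha_i$ or $Kqb-\alpha_i$, and $m\ne0$, then $\#(\Lambda\cap\mu_{Km})\ge d/k_0$.
\item If every $s\in[0,S)$ is good, then \eqref{rel} also holds with $\Psi$ replaced by a polynomial of degree $O(qD)$ with constant term $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M$ be the span of the functions $g(t+ra)g'(t+rb)$ with $g,g'\in V$. It is a quotient of $V\otimes V$, on which $X=\tau\otimes\tau$ and $Y=\tau^{qa}\otimes\tau^{qb}$. So $\dim\M\le d^2$, and the joint eigenvalues of $(X,Y)$ are torsion points.

Let $E$ be a large integer, to be chosen in terms of $c$ in Step~3, and put $L=E^2$ and $\Delta=2d^2/L$. We assume $L\ge4k_0$ and $\Delta\le T/2$. Take $\delta$ so small that there are $L+1$ consecutive good integers $s_0,\dots,s_0+L$.

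\smallskip
\emph{Step 1. A relation of small degree among the rows.}
Let $g_j$ be the row $s_0+j$ of $G$, and consider the matrices
\[
H_k=(\hat g_{i+j})_{0\le i\le k,\ 0\le j\le L-k}
\]
over $\Q(z)$. Lemma~\ref{det} applies to their minors: take the vectors $Y^jG\in\M$ and the evaluations at $(0,s_0+i)$. Hence the rows of $H_{k_0-1}$ are dependent. Let $k<k_0$ be least such that the rows of $H_k$ are dependent. There are $Q_0,\dots,Q_k\in\Q[z]$ with no common zero such that
\begin{equation}\label{hankel}
\sum_{i=0}^kQ_i\,\hat g_{i+j}=0\qquad(0\le j\le L-k).
\end{equation}

We claim that $e=\max\deg Q_i\le\Delta$. This is clear if $k=0$. Otherwise, form the band matrix with $L-k+2$ columns whose rows are the $L-2k+2$ shifts of $(Q_0,\dots,Q_k)$. The band matrix of any nonzero complex vector has full rank. Applying this to the values of the $Q_i$, and to their coefficients of $z^e$, we see that the maximal minors of our band matrix have no common zero and that their largest degree is $(L-2k+2)e$.

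By \eqref{hankel}, the rows of the band matrix span the orthogonal complement of the $k$ independent rows of $H_{k-1}$. So, up to signs, its maximal minors are proportional to the complementary minors of $H_{k-1}$. By Lemma~\ref{det}, the latter are proportional to polynomials of degree at most $d^2$. Thus $(L-2k+2)e\le d^2$, which proves the claim.

Put $Q=\sum Q_i(X)Y^i$. As the $g_j$ vanish on $[1,\Delta]$, equation \eqref{hankel} says that $QG$ has $L-k+1\ge L/2$ consecutive zero rows.

\smallskip
\emph{Step 2. From consecutive rows to all rows.} We show the following.
\begin{itemize}
\item[$(*)$] If $g\in\M$ has $w$ consecutive zero rows, then $\psi(X)g=0$ for a nonzero polynomial $\psi$ of degree at most $d^2/w$.
\end{itemize}
As a $\CC[X]$-module, $\M\cong\bigoplus_{i\ge1}\CC[X]/(\psi_i)$, where $\psi_{i+1}$ divides $\psi_i$ and $\sum\deg\psi_i\le d^2$. Take $\psi=\psi_{w+1}$. The module $\psi\M$ is generated by $w$ elements and is stable under $Y^{\pm1}$. By the Cayley--Hamilton theorem, each of $Y$ and $Y^{-1}$ satisfies on it a monic equation of degree $w$ over $\CC[X]$. So the $w$ zero rows of $\psi g$ propagate in both directions, proving $(*)$.

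In particular, $\psi(X)QG=0$ for some $\psi\ne0$ of degree at most $\Delta$.

\smallskip
\emph{Step 3. Removing the factors which are not binomials.}
Let $F$ be an irreducible factor of $Q$ over $\CC$ which is not a torsion binomial, and suppose that $g\in\M$ and $Fg=0$. We claim that $g$ is killed by a nonzero polynomial in $X$ of degree at most
\begin{equation}\label{cost}
2d^2/E+48k_0E\Delta=(2+96k_0)\,d^2/E.
\end{equation}

Decompose $g$ into joint generalized eigenvectors of $X$ and $Y$. Only eigenvalues $(\theta,\eta)$ with $F(\theta,\eta)=0$ occur, and by Lemma~\ref{BS} there are at most $22k_0\Delta$ of them. We may assume that there is at least one. Then the exponents of $F$ do not lie on a line, for otherwise $F$, being irreducible, would be a torsion binomial.

First apply $(X-\xi\xi')^{e_\xi+e_{\xi'}}$ for each pair $\xi,\xi'\in\Lambda$ with $\min(e_\xi,e_{\xi'})>E$. This factor kills $V_\xi\otimes V_{\xi'}$, and the total degree is at most $\sum2e_\xi e_{\xi'}/E\le2d^2/E$.

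Let $g'$ be the component at $(\theta,\eta)$ of what remains, and put
\[
\lambda_a=YX^{-qa}-\eta\theta^{-qa},\qquad\lambda_b=YX^{-qb}-\eta\theta^{-qb}.
\]
Since $YX^{-qa}=1\otimes\tau^{q(b-a)}$, a block $V_\xi\otimes V_{\xi'}$ with eigenvalue $(\theta,\eta)$ is killed by $\lambda_a^{e_{\xi'}}$. Similarly it is killed by $\lambda_b^{e_\xi}$. So $g'$ is killed by $(\lambda_a\lambda_b)^E$ as well as by $F$. Let $I(\cdot,\cdot)$ denote intersection multiplicity at $(\theta,\eta)$. The module generated by $g'$ has dimension at most $E\,(I(F,\lambda_a)+I(F,\lambda_b))$, and that power of $X-\theta$ kills $g'$.

The derivation $\partial=X\,\partial/\partial X+qaY\,\partial/\partial Y$ kills $\lambda_a$. So on the smooth curve $\lambda_a=0$, the function $\partial F$ vanishes to order $I(F,\lambda_a)-1$. It follows that $I(F,\lambda_a)\le1+I(F,\partial F)$. Also, $F$ does not divide $\partial F$, since its exponents are not on a line. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, the numbers $I(F,\partial F)$ have sum at most $2k_0\Delta$. Hence the sum of $I(F,\lambda_a)$ over our eigenvalues is at most $24k_0\Delta$. The same holds for $\lambda_b$, and \eqref{cost} follows.

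Every irreducible factor of $Q$ involves $Y$, so there are fewer than $k_0$ of them. In the identity $\psi QG=0$, use the claim to replace those which are not torsion binomials, one at a time, by polynomials in $X$. Each remaining factor is a monomial times $Y^\beta-\zeta X^\alpha$, with $1\le\beta\le k_0$ and $|\alpha|\le\Delta$. Its conjugates also divide $Q$, so $\zeta$ has degree at most $k_0$. It therefore divides $Y^K-X^{\alpha K/\beta}$ as a Laurent polynomial.

Since $X$ and $Y$ are invertible, we obtain \eqref{rel}, with $\deg\Psi+\sum|\alpha_i|=O(d^2/E)$. We now fix $E$ so large that (1) holds.

\smallskip
\emph{Step 4. Proof of \textup{(2)} and \textup{(4)}.}
Discard binomials from \eqref{rel} until none can be omitted. Call $s$ \emph{very good} if $s,s+1,\dots,s+k_0K$ are good. At most $(2k_0K+1)\delta S$ members of $[0,S)$ are not very good. We take $\delta$ so small that this is less than $S/(8k_0K)$. In particular, every class modulo $K$ has a very good member.

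Fix $i$ and write $\alpha=\alpha_i$. Let $G_i\ne0$ be the left side of \eqref{rel} without the $i$-th binomial. Then
\begin{equation}\label{inv}
G_i(t,s+K)=G_i(t+\alpha,s).
\end{equation}
By (1), the very good rows of $G_i$ vanish on $(T/8,3T/4]$. Choose $s_1\in[0,K)$ such that the row $g=G_i(\cdot,s_1)$ is nonzero. Then $g$ vanishes on $(T/8,3T/4]+j\alpha$ whenever $s_1+jK$ is very good.

Suppose that $\alpha\ne0$, and put $J=\lceil3d^2/|\alpha|\rceil\le4d^2/|\alpha|$. As $j$ runs through any $J$ consecutive integers, the numbers $j\alpha$ span an interval containing some $[u,u+2d^2]$. Since $g$ has order at most $d^2$, there is $p\in[u+3T/4,\,u+3T/4+d^2)$ with $g(p)\ne0$. If $j\alpha\in[p-3T/4,\,p-T/8)$, then $s_1+jK$ is not very good. The number of such $j$ among our $J$ values is at least
\[
\frac{5T}{8|\alpha|}-1\ge\frac{T}{2|\alpha|}\ge\frac{J}{4k_0}.
\]
If $JK\le S$, then $\lfloor S/(JK)\rfloor$ disjoint blocks of $J$ values give at least $S/(8k_0K)$ members of $[0,S)$ which are not very good, a contradiction. So $JK>S$, and $|\alpha|\le4Kd^2/S=O(qD)$. This is (2).

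By (1), a very good row of $\prod(Y^K-X^{\alpha_i})G$ has order at most $T/8$ and vanishes on $(T/8,3T/4]$, so it is zero. Now (4) follows from $(*)$ with $w=S-k_0K$.

\smallskip
\emph{Step 5. Proof of \textup{(3)}.}
Put $m=Kqa-\alpha$ and $m'=Kqb-\alpha$. By symmetry it is enough to treat $m$, so let $m\ne0$. In the coordinates $v=t+ra$ and $v'=t+rb$, the function $G_i$ is a sum of terms $p(v,v')\,\xi^v\xi'^{\,v'}$, with $\xi,\xi'\in\Lambda$ and $\deg_{v'}p<e_{\xi'}$. Collect the terms which involve the same character of $(t,s)$.

By \eqref{inv}, each collected term is invariant under $(v,v')\mapsto(v+m,v'+m')$. If it is nonzero, then $\xi^m\xi'^{\,m'}=1$, and its polynomial coefficient is a polynomial in $m'v-mv'$. The total degree of that coefficient is therefore its degree in $v'$. As $g\ne0$ has at least $T/2$ consecutive zeros,
\[
T/2\le\text{order of }g\le\sum_{\xi^m\xi'^{\,m'}=1}e_{\xi'}\le d\,\max_\zeta\#\{\xi\in\Lambda:\xi^m=\zeta\}.
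\]
So some $\zeta$ is the $m$-th power of at least $T/(2d)\ge d/k_0$ members of $\Lambda$. The same is true of each conjugate of $\zeta$. Hence $\zeta$ has degree at most $k_0$, and $\zeta^K=1$.
\end{proof}

\begin{proof}[Proof of Theorem C1]
We may assume that $c\le1$. Suppose that there are tilings as in the theorem which do not extend, with $n$ arbitrarily large. Then $D\ge n-1$ is large too, and Lemma~\ref{defect} gives a defect $f$ of length $T$.

Let $\omega$ be the number of distinct prime factors of $n$, so that $\omega=o(\log n)$. Take $r_0=1$, and let $q$ be the product of the primes up to $2\omega/\delta$. Then $q\le4^{2\omega/\delta}=n^{o(1)}$ and $S=D^{1-o(1)}$. A prime dividing $1+qs$ exceeds $2\omega/\delta$. So at most $\delta S/2+\omega\le\delta S$ members of $[0,S)$ are not good, and Lemma~\ref{binomial} applies to all distinct $a,b\in A$.

Join $a$ to $b$ if $\tau^af\cdot\tau^bf$, which is the row $s=0$ of $G$, is not identically zero. In that case $\nu\ge1$. For otherwise this row would have order at most $T/8$, while it vanishes on $[1,7T/8]$. By Lemma~\ref{binomial}(2) and (3), $K^2q(b-a)$ is then a difference of two members of $R\cup(-R)\cup\{0\}$, where
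\[
R=\{m:\ 1\le m\le c'qD,\ \ \#(\Lambda\cap\mu_m)\ge d/k_0\}
\]
and $c'$ depends only on $c$.

If $2k_0$ members of $R$ had pairwise greatest common divisors at most $d/(2k_0^2)$, then inclusion--exclusion would give $\#\Lambda>d$. So a maximal subset of $R$ with this property has fewer than $2k_0$ members. Every $m\in R$ has greatest common divisor more than $d/(2k_0^2)$ with some member $m_0$ of this subset, and then $m/m_0$ has numerator and denominator $O(q)$. Thus $\#R=O(q^2)$, and every vertex of our graph has degree $O(q^4)$.

Hence there are $a_1,\dots,a_k\in A$, no two of them joined, with $k\gg n/q^4$. Apply Lemma~\ref{det} to $\tau\otimes\tau$ on $V\otimes V$, the vectors $f\otimes\tau^{a_j}f$, and the evaluations at $(a_i,0)$. The resulting sequences are $f(t+a_i)f(t+a_j)$, so the matrix is diagonal. Its diagonal entries all have the same poles, with the same multiplicities. Counting the poles of the determinant shows that $k$ times the order of $f^2$ is at most $d^2$.

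On the other hand, $f^2-f$ is nonzero and vanishes on $[1,T]$, so $f^2$ has order at least $T-d$. Therefore $k=O(1)$ and $n=O(q^4)=n^{o(1)}$, a contradiction.
\end{proof}

\section{The structure of the extremal sets}

This section proves Theorem C2. Suppose that it fails, and put $c=\frac18+\eps$, which we may assume is at most $1$. Then there is a sequence of sets $A$, none of the form $\{0,a,b,a+b\}$, with $D\to\infty$ and with defects $f$ of length $T=\lceil cD^2\rceil$. By Theorem~C1 we may take $n$ to be constant. All quantities below depend on the term of the sequence unless they are called constant, and implied constants may depend on the sequence. We pass to subsequences without comment, finitely many times.

Two nonzero rational quantities are \emph{commensurable} if their ratio is constant. They are \emph{incommensurable} if the height of their ratio tends to infinity. On a subsequence, one or the other holds. Incommensurable integers of size $O(D)$ have greatest common divisor $o(D)$.

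List the members of $A$ in increasing order, and divide $A\setminus\{0\}$ into commensurability classes $A_1,\dots,A_l$. Fix a constant multiple $q$ of $n$ such that $nh$ divides $qh'$ whenever $h$ and $h'$ are in the same class. Put $m_i=q\lcm(A_i)$, which is $O(D)$. Let $\Lambda_i$ be the set of $\xi\ne1$ in $\Lambda$ which lie in $\mu_{m_i}$ and in no other $\mu_{m_j}$, and let $\Lambda_0$ be the rest of $\Lambda$. For $i\ge1$ put
\[
\varphi_i=\sum_{\xi\in\Lambda_i}f_\xi,\qquad d_i=\#\Lambda_i,
\]
so that $\sum d_i\le D$. The classes play the part of directions, and this decomposition is modeled on the one used for tilings in higher dimensions by S.~Bhattacharya \cite{Bha} and by R.~Greenfeld and T.~Tao \cite{GT}.

\begin{lemma}\label{classes}
Let $i,j\ge1$.
\begin{enumerate}
\item $\#\Lambda_0=o(D)$, and $e_\xi\le n$ for all $\xi\in\Lambda$.
\item $\varphi_i$ has period $qh$ for every $h\in A_i$, and $\sum_{h\in A_i}\tau^{\pm h}\varphi_i=-\varphi_i$ for either sign.
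\item Let $m=O(D)$ be a nonzero integer incommensurable with $m_i$, and let $m'$ be any integer. The pairs $(\xi,\xi')\in\Lambda_i\times\Lambda_j$ with $\xi^m\xi'^{\,m'}=1$ have only $o(D^2)$ distinct products $\xi\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\Lambda\setminus\{1\}$, and let $k$ be $n$ or $q$. By Lemma~\ref{dilate}, $\sum_{h\in A}\xi^h(\xi^{kh})^s=0$ for $0\le s<n$. Grouping the terms by the value of $\xi^{kh}$ and using a Vandermonde determinant, we get
\begin{equation}\label{line}
\sum_{h\in A,\ \xi^{kh}=1}\xi^h=0.
\end{equation}
This sum contains $h=0$, so $\xi^{nh}=1$ for some nonzero $h\in A$. Thus $\Lambda\subseteq\bigcup\mu_{m_i}$, and each member of $\Lambda_0$ other than $1$ lies in two of these groups. Hence $\#\Lambda_0=o(D)$. A polynomial with $n$ terms has no nonzero root of multiplicity $n$ or more, so (1) holds.

If $\xi\in\Lambda_i$, then the $h$ just found is in $A_i$. By the choice of $q$, the sum \eqref{line} for $k=q$ runs over exactly $A_i\cup\{0\}$. This identity and its complex conjugate give (2), once we know that $e_\xi=1$.

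To see that $e_\xi=1$, put $g=\prod_{k\ne i}(\tau^{m_k}-1)^nf$. This integer sequence is killed by $(\tau^{m_i}-1)^n$, so on each class modulo $m_i$ it is a polynomial of degree less than $n$. It is bounded by $2^{n^2}$ at $\gg D$ points of the class, so it takes some value $n$ times and is constant on the class. Thus $(\tau^{m_i}-1)g=0$, which gives $e_\xi=1$ for $\xi\in\Lambda_i$.

For (3), let $\gamma=\gcd(m_i,m_j)$. There are at most $\lcm(m_i,m_j)=m_im_j/\gamma$ products. Also $\xi^m\in\mu_{m_i}\cap\mu_{m_j}=\mu_\gamma$, so there are at most $d\gamma\gcd(m_i,m)$ pairs. The geometric mean of these two bounds is $o(D^2)$.
\end{proof}

Call a complex polynomial \emph{small} if it has constant term $1$ and degree $o(D^2)$. We write $T'$ for an integer of the form $T-o(D^2)$, and decrease it when necessary. Note that
\begin{equation}\label{half}
2T'>D^2/4.
\end{equation}
If $g$ vanishes on $(t_0,T']$ and $\Psi$ is small, then $\Psi(\tau)g$ vanishes there too, after decreasing $T'$, and has the same value as $g$ at $t_0=O(D)$. So, by taking products, one small polynomial can serve for finitely many applications of the next lemma.

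\begin{lemma}\label{isolate}
Let $h\ne h'$ be both in $A$ or both in $D-A$. Let $x$ be rational, and suppose that $h-x$ and $h'-x$ are commensurable with $m_i$ and $m_j$ respectively. Then there are a small $\Psi$ and a constant $r_1$ such that, for every constant $r\ge r_1$ with $r\equiv\pm1\pmod q$, the sequence
\[
\Psi(\tau)\bigl(\tau^{rh}\varphi_i\cdot\tau^{rh'}\varphi_j\bigr)
\]
vanishes on $(r_1|x|,T']$. If $x=0$, then its value at $0$ is $f(rh)f(rh')$.
\end{lemma}

\begin{proof}
It is enough to treat each sign separately. Form $G$ as in \eqref{G} from $h,h'$, with $r_0=1$ or $q-1$. Every $r_0+qs$ is prime to $n$. So Lemma~\ref{binomial}, applied to $A$ or to $D-A$, gives \eqref{rel} with a small polynomial $\Psi_0$ and with exponents $O(D)$. The relation survives if $K$ and all the exponents are multiplied by the same positive integer. So we may assume that $m=Kq(h-x)$ is a multiple of $m_i$ and that $m'=Kq(h'-x)$ is a multiple of $m_j$. The operator
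\[
Z=Y^KX^{-Kqx}=\tau^m\otimes\tau^{m'}
\]
then fixes $G_0(t,s)=\varphi_i(t+rh)\varphi_j(t+rh')$.

Up to a monomial, each binomial in \eqref{rel} is either $1-Z$ or $1-X^\gamma Z^{\pm1}$ with $0<\gamma=O(D)$. Let $B(X,Z)$ be the product of those of the second kind. Then $\Psi_0BG$ is killed by a power of $1-Z$. So in computing it we may keep only those terms $f_\xi(t+rh)f_{\xi'}(t+rh')$ of $G$ for which $\xi^m\xi'^{\,m'}=1$.

These include all the terms from $\Lambda_i\times\Lambda_j$. By Lemma~\ref{classes}(1) and (3), the others involve only $o(D^2)$ products $\theta=\xi\xi'$. They are killed by the small polynomial $\Psi_1=\prod_\theta(1-X/\theta)^{2n}$. Therefore
\[
\Psi_1(X)\Psi_0(X)B(X,Z)\,G=\Psi(X)\,G_0,\qquad\text{where }\Psi(X)=\Psi_1(X)\Psi_0(X)B(X,1).
\]
The left side at $(t,s)$ is $G(t,s)$ plus a linear combination of the values
\[
G(t+u-vKqx,\ s+vK),\qquad1\le u\le\deg\Psi,\quad|v|\le k_0.
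\]
Take $r_1=k_0Kq+1$. By Lemma~\ref{dilate}(1), all these terms vanish when $r_1|x|<t\le T'$. When $x=t=0$, all but $G(0,s)$ vanish.
\end{proof}

\begin{lemma}\label{two}
After renumbering the classes, $A_1=\{a\}$ and $A_2=\{b\}$ each have one member. There is a small $\Psi$ such that $W=\Psi(\tau)(\varphi_1\varphi_2)$ vanishes on $[1,T']$ and $W(0)=1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{isolate} with $x=0$ to all pairs of distinct nonzero members of $A$. Use a common $\Psi$, and fix large constants $r_\pm\equiv\pm1\pmod q$. By Lemma~\ref{classes}(2), for distinct $h\in A_i$ and $h'\in A_j$, the sequence
\begin{equation}\label{pair}
\Psi(\tau)\bigl(\tau^{\pm h}\varphi_i\cdot\tau^{\pm h'}\varphi_j\bigr)
\end{equation}
vanishes on $[1,T']$ and equals $f(r_\pm h)f(r_\pm h')$ at $0$. If $i=j$, then it has period $m_i=O(D)$ and so is zero. Hence each sum $\sigma_i^\pm=\sum_{h\in A_i}f(r_\pm h)$ is $0$ or $1$. Since $\sum_i\sigma_i^+=1-f(0)\ge2$, we may assume that $\sigma_1^+=\sigma_2^+=1$.

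Put $W_u=\Psi(\tau)(\tau^u\varphi_1\cdot\varphi_2)$. Sum \eqref{pair} over $h'\in A_2$, and then over $h\in A_1$, using Lemma~\ref{classes}(2). We find that $W_{\pm h}$ for $h\in A_1$, and also $W=W_0$, vanish on $[1,T']$, and that
\[
W_{\pm h}(0)=-f(r_\pm h)\,\sigma_2^\pm,\qquad W(0)=\sigma_1^+\sigma_2^+=1.
\]

Let $V_{12}$ be the sum of the spaces $V_\xi\otimes V_{\xi'}$ over $\Lambda_1\times\Lambda_2$. Its dimension is $d_1d_2\le D^2/4<2T'$. Apply Lemma~\ref{det} to $X=\tau\otimes\tau$ on $V_{12}$, the vectors $\Psi(X)(\varphi_1\otimes\varphi_2)$ and $\Psi(X)(\tau^h\varphi_1\otimes\varphi_2)$, and the evaluations at $(0,0)$ and $(-h,0)$. It gives
\begin{equation}\label{rankone}
\hat W_h\hat W_{-h}=\hat W^2.
\end{equation}
Setting $z=0$, we see that $f(r_+h)\ne0$ for every $h\in A_1$. So $\#A_1=\sigma_1^+=1$. By symmetry $\#A_2=1$.
\end{proof}

We now have $\tau^a\varphi_1=-\varphi_1$ and $\tau^b\varphi_2=-\varphi_2$. So $|W|$ has period $\lcm(a,b)$, and
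\begin{equation}\label{lcm}
\lcm(a,b)>T'.
\end{equation}
In particular $a,b\gg D$.

\begin{lemma}\label{plane}
Every $h\in A\cup(D-A)$ can be written uniquely as $h=x+y$, where $x/a$ and $y/b$ are constant rational numbers.
\end{lemma}

\begin{proof}
Uniqueness holds because $a$ and $b$ are incommensurable. For existence we may take $h\ne0$.

The sequence $W$ is periodic and has order more than $T'$. So the product set $\Lambda_1\Lambda_2$ has more than $T'$ members. Discard those which lie in $\Lambda_0\Lambda$, in $\Lambda_1\Lambda_j$ with $j\ne2$, or in $\Lambda_2\Lambda_j$ with $j\ne1$. Only $o(D^2)$ are lost. Indeed $\#\Lambda_0=o(D)$, and for $j\ge1$, $j\ne2$, the set $\Lambda_1\Lambda_2\cap\Lambda_1\Lambda_j$ lies in a group of order $\lcm(m_1,\gcd(m_2,m_j))=o(D^2)$; the last case is symmetric.

Consider the factorizations of the remaining members as unordered products of two elements of $\Lambda$. Each one either comes from $\Lambda_1\times\Lambda_2$ or has no factor in $\Lambda_0\cup\Lambda_1\cup\Lambda_2$. Write $d_1+d_2=\rho D$. Then $\frac12\le\rho\le1$, because $d_1d_2>T'$. The number of these factorizations is at most
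\[
\Bigl(\frac{\rho^2}4+\frac{(1-\rho)^2}2\Bigr)D^2+O(D)\le\frac{D^2}4+O(D).
\]
So at least $2T'-D^2/4-o(D^2)\ge\eps D^2$ numbers $\theta=\xi\xi'$, with $\xi\in\Lambda_1$ and $\xi'\in\Lambda_2$, have no other factorization.

Apply Lemma~\ref{binomial} to $G(t,s)=f(t)f(t+rh)$ with $r=1+qs$, taking the polynomial in \eqref{rel} to be small. For $\theta$ as above, the part of $G$ with frequency $\theta$ in $t$ is a nonzero multiple of $\theta^t(\xi^{rh}+\xi'^{\,rh})$. After discarding $o(D^2)$ more values, we may assume that $\theta$ is not a root of the small polynomial and that $\xi^{qh}\ne\xi'^{\,qh}$. For the latter we use Lemma~\ref{classes}(3), noting that $h$ is incommensurable with at least one of $m_1,m_2$.

It follows that $(\theta,\xi'^{\,qh})$ is a zero of one of the binomials. Hence, for a single $\alpha=O(D)$, the equation
\[
\xi^{-\alpha}\,\xi'^{\,Kqh-\alpha}=1
\]
holds for pairs with $\gg D^2$ distinct products. By Lemma~\ref{classes}(3), $\alpha$ is zero or commensurable with $a$, and $Kqh-\alpha$ is zero or commensurable with $b$. Take $x=\alpha/(Kq)$.
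\end{proof}

\begin{lemma}\label{positive}
In Lemma~\ref{plane}, $x\ge0$ and $y\ge0$. If both are nonzero, then the polynomial $\Psi$ of Lemma~\ref{two} can be chosen so that $U_+=\Psi(\tau)(\varphi_1\cdot\tau^h\varphi_2)$ is nonzero at some $t_+=O(D)$ and vanishes on $(t_+,T']$.
\end{lemma}

\begin{proof}
Since $h\ge0$, we may assume that $x,y\ne0$. Apply Lemma~\ref{isolate} to the pair $0,h$, with $(i,j)=(1,2)$, and take a $\Psi$ which also serves in Lemma~\ref{two}. Put $U_\pm=\Psi(\tau)(\varphi_1\cdot\tau^{\pm h}\varphi_2)$. Choose a constant multiple $N>r_1$ of $q$ such that $Nx\in2a\Z$ and $Ny\in2b\Z$. For $r=kN\pm1$, the sequence in Lemma~\ref{isolate} is $\tau^{kNx}U_\pm$. So for each constant $k\ge1$,
\begin{equation}\label{slide}
U_\pm\text{ vanishes on }(r_1|x|+kNx,\ T'].
\end{equation}

In particular, $U_+$ and $U_-$ vanish on $(\kappa,T']$ for some integer $0\le\kappa=O(D)$. The argument for \eqref{rankone}, with the shift by $h$ now in the second factor, gives
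\[
\widehat{\tau^\kappa U_+}\cdot\widehat{\tau^\kappa U_-}=\bigl(\widehat{\tau^\kappa W}\bigr)^2.
\]
The right side vanishes to order exactly $2\kappa$ at $z=0$, and both factors on the left are regular there. So $U_+$ is nonzero somewhere in $[-\kappa,\kappa]$. Let $t_+$ be the last such point.

We have $|x|\gg D$. If $x$ were negative, then \eqref{slide} with a large constant $k$ would give $U_+(t_+)=0$. So $x>0$. Exchanging the roles of the two classes gives $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem C2]
Write $D=x+y$ as in Lemma~\ref{plane}. Lemma~\ref{positive}, applied to $D-a$ and $D-b$, gives $x\ge a$ and $y\ge b$. Hence $a+b\le D$, and by \eqref{half},
\[
ab\le D^2/4<2T'.
\]
Together with \eqref{lcm}, this shows that $a$ and $b$ are relatively prime.

Now let $h\in A\setminus\{0,a,b\}$, and write $h=x+y$ as in Lemma~\ref{plane}. Neither $x$ nor $y$ is zero, because $A_1=\{a\}$ and $A_2=\{b\}$. Take $U_+$ and $t_+$ from Lemma~\ref{positive}. We can also write $h=\alpha+\beta$ with $\alpha\in a\Z$ and $\beta\in b\Z$, where $\alpha$ may be changed by any multiple of $ab$. Then $U_+=\pm\tau^\alpha W$.

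So $W$ is nonzero at both $0$ and $t_++\alpha$, and each of these points is followed by more than $ab/2$ zeros. As $|W|$ has period $ab$, the two points are congruent modulo $ab$. We may therefore take $\alpha=-t_+=O(D)$. The integer $N(\alpha-x)=N(y-\beta)$, with $N$ as in the last proof, is $O(D)$ and is divisible by both $a$ and $b$. By \eqref{lcm} it is zero.

Thus $h=ia+jb$ for some positive integers $i$ and $j$, and
\[
D^2\ge h^2\ge4ij\,ab>4ij\,T'>ij\,D^2/2.
\]
So $i=j=1$, and $A\subseteq\{0,a,b,a+b\}$. Since $\max A=D\ge a+b$, the two sets are equal. This contradicts the choice of our sequence.
\end{proof}

\end{document}
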